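\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Central limit theorems and a residue formula for the variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $X$ takes values in $\{0,\ldots,n\}$ and has standard deviation $\sigma$. Michelen and Sahasrabudhe proved that the Kolmogorov distance from $X$ to a normal law is $O(\log n/(\delta\sigma))$ if its generating polynomial has no root within distance $\delta$ of $1$, and is $O(1/(\delta\sigma))$ if it has no root with argument in $(-\delta,\delta)$. We derive both theorems from a single residue calculation with the kernel $z\coth z$. The only other tools are the Schwarz lemma and Esseen's smoothing inequality. The proof yields a common generalization of the two theorems, and replaces the original constants $2^{3261}$ and $2^{3257}$ by $400$ and $100$.
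\end{abstract}

\maketitle

\section{Introduction}

In his work on Stirling numbers, Harper \cite{Harper} showed that a central limit theorem can be read off from the roots of a polynomial. Given a random variable $X\in\{0,\ldots,n\}$ with mean $\mu$ and standard deviation $\sigma>0$, put
\[ f_X(z):=\E\, z^X \qquad\text{and}\qquad \Delta(X):=\sup_{t\in\R}\left|\PP\left(\frac{X-\mu}{\sigma}\leq t\right)-\PP(Z\leq t)\right|, \]
where $Z\sim N(0,1)$. When the roots of $f_X$ are real, $X$ is distributed as a sum of independent Bernoulli variables, and so $\Delta(X)\to 0$ as $\sigma\to\infty$. Lebowitz, Pittel, Ruelle and Speer \cite{LPRS} assumed only that the roots avoid a fixed neighborhood of $1$, and obtained the same conclusion when $\sigma/n^{1/3}\to\infty$. Pemantle conjectured that $\sigma\to\infty$ would be enough here too. Michelen and Sahasrabudhe disproved this in \cite{MS1}, and then showed in \cite{MS2} that the true threshold is $\log n$.

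The purpose of this paper is to give a short proof of their theorem \cite[Theorem 1.2]{MS2}.

\begin{theorem}\label{thm:ball}
Let $n\geq 2$ and $\delta\in(0,1)$, and let $X\in\{0,\ldots,n\}$ have standard deviation $\sigma>0$. If $f_X$ does not vanish in the disk $\{z:|z-1|<\delta\}$, then
\[ \Delta(X)\leq \frac{400\log n}{\delta\sigma}. \]
\end{theorem}

Their second theorem \cite[Theorem 1.4]{MS2} removes the logarithm when the roots avoid the sector $S(\delta):=\{z\neq 0:|\arg z|<\delta\}$.

\begin{theorem}\label{thm:sector}
Let $\delta\in(0,\pi]$, and let $X\in\{0,\ldots,n\}$ have standard deviation $\sigma>0$. If $f_X$ does not vanish in $S(\delta)$, then
\[ \Delta(X)\leq \frac{100}{\delta\sigma}. \]
\end{theorem}

Examples in \cite{MS2} show that only the constants can be improved.\footnote{The constants given in \cite{MS2} are $2^{3261}$ and $2^{3257}$, respectively. The restriction $n\geq 2$ in Theorem~\ref{thm:ball} is implicit there, since $\log 1=0$.} We obtain both theorems from one statement, which allows roots inside the sector and weights each by its distance from the unit circle. For $\theta\in(0,\pi]$ define
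\[ W(\theta):=\sum_{\zeta\in S(\theta):\, f_X(\zeta)=0}\min\{|\zeta|,|\zeta|^{-1}\}^{\pi/\theta}. \]
Here and below, roots are counted with multiplicity.

\begin{theorem}\label{thm:main}
Let $\theta\in(0,\pi]$, and let $X\in\{0,\ldots,n\}$ have standard deviation $\sigma>0$. If $W(\theta)\leq 1/8$, then
\[ \Delta(X)\leq\frac{100}{\theta\sigma}. \]
\end{theorem}

We also recover the multivariate theorem \cite[Theorem 1.6]{MS2}, which answered a question of Ghosh, Liggett and Pemantle \cite{GLP}. A random vector in $\{0,\ldots,n\}^d$ is \emph{strong Rayleigh} if its generating polynomial is non-zero whenever all $d$ variables have positive imaginary part.

\begin{theorem}\label{thm:stable}
Fix $d$, and let $X_n\in\{0,\ldots,n\}^d$ be strong Rayleigh with mean $\mu_n$ and covariance matrix $A_n$. Write $\sigma_n^2$ for the operator norm of $A_n$. If $\sigma_n\to\infty$ and $A_n/\sigma_n^2\to A$, then $(X_n-\mu_n)/\sigma_n$ converges in distribution to $N(0,A)$.
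\end{theorem}

We end the introduction by comparing our proof with earlier ones. The argument of \cite{MS2} uses reflected Brownian motions to show that $\log|f_X|$ nearly decreases along circular arcs. It then bounds the tail of the cumulant sequence by chains of Harnack inequalities, and bounds the remaining cumulants by an effective form of Marcinkiewicz's theorem. Heerten, Sambale and Th\"ale \cite{HST} give a condensed account of the sector case.

The shortest earlier proof of Theorem~\ref{thm:sector} that we know is due to Eremenko and Fryntov \cite{EF}. They obtain the monotonicity from reflection and the Phragm\'en--Lindel\"of principle, and then combine the Poisson representation of positive harmonic functions with a boundary estimate for the Poisson kernel of a square. Their theorem needs the whole sector to be free of roots, so it does not cover Theorem~\ref{thm:ball}. Dinh, Ghosh, Tran and Tran \cite{DGTT} later proved a quantitative Marcinkiewicz theorem for a zero-free disk, which contains Theorem~\ref{thm:ball} up to the constant. Both \cite{EF} and \cite{DGTT} allow unbounded random variables, which we do not consider.

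Our proof has no monotonicity step, needs no estimate of harmonic measure or of the size of $\log|f_X|$, and treats the disk and the sector at once. All the work is done by an exact identity, Lemma~\ref{lem:identity}.

Several ingredients are borrowed. As in \cite{MS2,EF}, we exploit the non-negativity of the coefficients through the inequality $|f_X(z)|\leq f_X(|z|)$, which is Linnik's ridge property. The choice of a sector of angle about $\delta/\log n$ comes from \cite{MS2}, and the final Fourier inversion follows \cite{LPRS,MS2}. The closest precursor of our identity is in a later paper of Michelen and Sahasrabudhe \cite{MS3}. There the variance is bounded below by a weighted integral of $\log f_X(t)-\log|f_X(te^{i\delta})|$, as a \emph{consequence} of the cumulant estimates of \cite{MS2}. The identity is also a relative of the formulas of Jensen and Carleman, and inverting a difference operator by integrating against a cotangent is the classical device behind the Abel--Plana formula.

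\section{Outline of the proof}

Rescale $X$ so that the sector $S(\theta)$ becomes the strip $|\Im z|<\pi$, and let $K$ be the cumulant generating function of the rescaled variable. Then $K''(0)$ is the variance. By a standard argument, given in Section~\ref{sec:proofs}, it is enough to show that $|K''(w)|=O(K''(0)+1)$ on a disk of constant radius.

The ridge property says that $D(x):=K(x)-\Re K(x+i\pi)$ is non-negative on the real line. Now $-2D$ is a second difference of $K$ with step $i\pi$, so one may hope to recover $K''$ from it. The function $k(z)=z\coth z$ is suited to this task: its own second difference vanishes, it is regular at $0$, and it has poles at $\pm i\pi$. In Section~\ref{sec:identity} the residue theorem gives
\[ K''(w)=\frac{1}{\pi^2}\int_\R k''(x-w)D(x)\,dx+(\text{a sum over the roots in the sector}). \]
The hypothesis on $W(\theta)$ makes the sum at most $1$ in modulus. Since $D\geq0$ and $|k''(x-w)|\leq 4k''(x)$, the integral at $w$ is at most four times the integral at $0$. This is the required bound.

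The logarithm in Theorem~\ref{thm:ball} appears because there are at most $n$ roots, each contributing $O(e^{-c\delta/\theta})$ to $W(\theta)$.

\section{Definitions and first properties}\label{sec:defs}

Call $\theta\in(0,\pi]$ \emph{admissible} if $W(\theta)\leq 1/8$ and no non-zero root of $f_X$ has argument $\pm\theta$. In this section and the next we fix $X\in\{0,\ldots,n\}$ and an admissible $\theta$. We write $B:=\{w\in\C:|w|<1/2\}$.

\subsection{From the sector to a strip}
Let $Y:=\theta X/\pi$, which has standard deviation $s:=\theta\sigma/\pi$, and let
\[ M(z):=\E\, e^{zY}=f_X(e^{\theta z/\pi}). \]
The map $z\mapsto e^{\theta z/\pi}$ takes the strip $|\Im z|<\pi$ conformally onto $S(\theta)$. The function $M$ is positive on $\R$ and has no zeros on the lines $\Im z=\pm\pi$. Let $\cZ$ be the finite multiset of its zeros with $0<\Im z<\pi$. The zeros with $-\pi<\Im z<0$ are their conjugates, so
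\begin{equation}\label{eq:weight}
\sum_{\rho\in\cZ}e^{-|\Re\rho|}=\frac{W(\theta)}{2}\leq\frac1{16}.
\end{equation}
In particular $|\Re\rho|\geq\log 16>5/2$ for every $\rho\in\cZ$. Hence $K:=\log M$ has an analytic branch on $B$ with
\[ K(0)=0,\qquad K'(0)=\E\,Y,\qquad K''(0)=s^2. \]
We use $K'$ to denote the meromorphic function $M'/M$ on all of $\C$.

For real $x$, define
\[ D(x):=\log M(x)-\log|M(x+i\pi)|. \]
The triangle inequality gives $D\geq 0$. Since $|M(x+i\pi)|^2=M(x+i\pi)M(x-i\pi)$, we have
\begin{equation}\label{eq:Dprime}
2D'(x)=2K'(x)-K'(x+i\pi)-K'(x-i\pi).
\end{equation}
Finally, $M$ is a finite sum of exponentials, so a single term dominates as $\Re z\to+\infty$, and likewise as $\Re z\to-\infty$. In each direction, therefore, $D$ tends to $0$ and $K'(z)$ tends to a constant, uniformly in $\Im z$.

\subsection{The kernel}
Let $k(z):=z\coth z$. This function is even, and its poles are the \emph{non-zero} integer multiples of $i\pi$. Differentiating $k(z\pm i\pi)=k(z)\pm i\pi\coth z$ gives
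\begin{equation}\label{eq:shift}
k'(z\pm i\pi)=k'(z)\mp\frac{i\pi}{\sinh^2 z}.
\end{equation}
We need two elementary estimates.

\begin{lemma}\label{lem:kernel}
The kernel $k$ has the following properties.
\begin{enumerate}
\item[(a)] If $\pm\Re z\geq 2$ and $|\Im z|\leq 4$, then $|k'(z)\mp1|\leq 5e^{-|\Re z|}$.
\item[(b)] If $x\in\R$ and $w\in B$, then $|k''(x-w)|\leq 4k''(x)$.
\end{enumerate}
In particular, $k''$ is non-negative and integrable on $\R$.
\end{lemma}

\begin{proof}
For (a) we may take $x:=\Re z\geq2$, as $k'$ is odd. Then $x+5\leq e^x$ and $\sinh^2x\geq e^{2x}/5$, so
\[ |k'(z)-1|=\left|\frac{e^{-z}\sinh z-z}{\sinh^2z}\right|\leq\frac{x+5}{\sinh^2x}\leq 5e^{-x}. \]

For (b), put $m_p(z):=pe^z+(1-p)e^{-z}$ for $p\in[0,1]$. For real $z\neq0$, the substitution $u=m_p(z)$ gives $\int_0^1\log m_p(z)\,dp=k(z)-1$. Differentiating twice, we get
\begin{equation}\label{eq:k2}
k''(z)=\int_0^1\frac{4p(1-p)}{m_p(z)^2}\,dp.
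\end{equation}
Since $\Re m_p(z)=m_p(\Re z)\cos(\Im z)$, this formula extends analytically to $|\Im z|<\pi/2$. For the same reason,
\[ |m_p(x-w)|\geq e^{-1/2}\cos(1/2)\,m_p(x)\geq m_p(x)/2. \]
Inserting this into \eqref{eq:k2} proves (b).
\end{proof}

\section{A key identity}\label{sec:identity}

The goal of this section is to show that the variance controls $K''$ on the whole of $B$.

\begin{lemma}\label{lem:bound}
For every $w\in B$ we have $|K''(w)|\leq 4s^2+5$.
\end{lemma}

\subsection{A residue calculation}
We shall read Lemma~\ref{lem:bound} off from the following formula.

\begin{lemma}\label{lem:identity}
For every $w\in B$ we have $K''(w)=I(w)+J(w)$, where
\[ I(w):=\frac1{\pi^2}\int_\R k''(x-w)D(x)\,dx,\qquad
J(w):=\frac{i}{\pi}\sum_{\rho\in\cZ}\big(k'(\rho-w-i\pi)-k'(\bar\rho-w+i\pi)\big). \]
\end{lemma}

\begin{proof}
The function $I$ is analytic on $B$ by Lemma~\ref{lem:kernel} and the boundedness of $D$. So is $J$, because $|\Re\rho|>5/2$ for $\rho\in\cZ$. It therefore suffices to treat $\Im w>0$. Put
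\[ g_+(z):=k'(z-w-i\pi)K'(z),\qquad g_-(z):=k'(z-w+i\pi)K'(z). \]
For large $L$, integrate $g_+$ counterclockwise around the rectangle $[-L,L]\times[0,\pi]$, integrate $g_-$ clockwise around $[-L,L]\times[-\pi,0]$, and add the results.

The two vertical sides at $\Re z=L$ are traversed in opposite directions. On them $g_+$ and $g_-$ tend uniformly to the same constant, by Lemma~\ref{lem:kernel}(a) and the convergence of $K'$. Their contributions thus cancel as $L\to\infty$, and the same holds at $\Re z=-L$.

By \eqref{eq:shift} we have $g_+(x)+g_-(x)=2k'(x-w)K'(x)$. So, by \eqref{eq:Dprime}, the horizontal sides contribute
\[ \int_{-L}^L\big(g_+(x)+g_-(x)-g_+(x+i\pi)-g_-(x-i\pi)\big)\,dx=2\int_{-L}^Lk'(x-w)D'(x)\,dx. \]
Integrating by parts and using $D(\pm L)\to0$, we see that this tends to $-2\pi^2I(w)$.

We now collect the residues. The factor $K'$ has poles at the points $\rho$ in the upper rectangle and at the points $\bar\rho$ in the lower one, where $\rho\in\cZ$. Taking the orientations into account, these contribute
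\[ 2\pi i\sum_{\rho\in\cZ}\big(k'(\rho-w-i\pi)-k'(\bar\rho-w+i\pi)\big)=2\pi^2J(w). \]
The factor $k'(z-w+i\pi)$ has no pole in the lower rectangle, because $k$ is regular at $0$. The only pole of $k'(z-w-i\pi)$ in the upper rectangle is $z=w$, where it equals $i\pi(z-w)^{-2}+O(1)$ by \eqref{eq:shift}. This pole contributes $2\pi i\cdot i\pi K''(w)$. Altogether,
\[ -2\pi^2I(w)=2\pi^2J(w)-2\pi^2K''(w). \qedhere \]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:bound}}
Let $w\in B$ and $\rho\in\cZ$. The points $\rho-w-i\pi$ and $\bar\rho-w+i\pi$ have imaginary parts in $[-4,4]$. They share a real part, whose modulus is at least $|\Re\rho|-1/2>2$. So Lemma~\ref{lem:kernel}(a) and \eqref{eq:weight} give
\[ |J(w)|\leq\frac{10e^{1/2}}{\pi}\sum_{\rho\in\cZ}e^{-|\Re\rho|}\leq 1. \]
Since $D\geq0$, Lemma~\ref{lem:kernel}(b) gives $|I(w)|\leq4I(0)$. Applying Lemma~\ref{lem:identity} at $w$ and then at $0$, we conclude that
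\[ |K''(w)|\leq 4I(0)+1=4\big(s^2-J(0)\big)+1\leq 4s^2+5, \]
as required. \qed

\section{Proofs of Theorems~\ref{thm:ball}, \ref{thm:sector} and \ref{thm:main}}\label{sec:proofs}

\subsection{Fourier inversion}
We use Esseen's smoothing inequality in the form given by Feller \cite[Section XVI.3, Lemma 2]{Feller}.

\begin{lemma}\label{lem:esseen}
If $\psi$ is the characteristic function of $(X-\mu)/\sigma$, then for every $T>0$,
\[ \Delta(X)\leq\frac1\pi\int_{-T}^T\left|\frac{\psi(\xi)-e^{-\xi^2/2}}{\xi}\right|d\xi+\frac{24}{\pi\sqrt{2\pi}\,T}. \]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}
The function $W$ is non-decreasing and $f_X$ has finitely many roots, so $\theta$ is a limit from below of admissible angles. We may therefore assume that $\theta$ is admissible. We show that $\Delta(X)\leq30/s$, which suffices because $s=\theta\sigma/\pi$ and $30\pi<100$. This bound is trivial unless $s\geq30$, which we now assume.

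The function $K''-s^2$ vanishes at $0$, and by Lemma~\ref{lem:bound} its modulus on $B$ is at most $5s^2+5\leq 6s^2$. The Schwarz lemma gives $|K''(w)-s^2|\leq12s^2|w|$. Integrating twice, we obtain
\[ \left|K(w)-w\,\E\,Y-s^2w^2/2\right|\leq 2s^2|w|^3\qquad(w\in B). \]
Put $T:=s/8$ and take $w=i\xi/s$ with $\xi\in[-T,T]$. As $(X-\mu)/\sigma=(Y-\E\,Y)/s$, we find that
\[ \psi(\xi)=e^{-\xi^2/2+R(\xi)},\qquad\text{where}\qquad|R(\xi)|\leq\frac{2|\xi|^3}{s}\leq\frac{\xi^2}4. \]
The inequality $|e^R-1|\leq|R|e^{|R|}$ and Lemma~\ref{lem:esseen} now yield
\[ \Delta(X)\leq\frac{2}{\pi s}\int_\R\xi^2e^{-\xi^2/4}\,d\xi+\frac{192}{\pi\sqrt{2\pi}\,s}
=\left(\frac8{\sqrt\pi}+\frac{192}{\pi\sqrt{2\pi}}\right)\frac1s\leq\frac{30}{s}, \]
which completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:sector}}
The hypothesis says that $W(\delta)=0$, so Theorem~\ref{thm:main} applies with $\theta=\delta$. \qed

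\subsection{Proof of Theorem~\ref{thm:ball}}
Put $\theta:=\delta/(4\log n)$. Write a root in $S(\theta)$ as $e^\lambda$, with $|\Im\lambda|<\theta$. From $\delta\leq|e^\lambda-1|\leq e^{|\lambda|}-1$ we get $|\lambda|\geq\log(1+\delta)\geq\delta\log2$, and hence $|\Re\lambda|\geq\delta\log2-\theta$. The contribution of this root to $W(\theta)$ is therefore
\[ e^{-\pi|\Re\lambda|/\theta}\leq e^\pi n^{-4\pi\log2}\leq e^\pi n^{-8.7}. \]
There are at most $n$ roots and $n\geq 2$, so $W(\theta)\leq e^\pi2^{-7.7}<24/200<1/8$. Theorem~\ref{thm:main} finishes the proof. \qed

\begin{remark}
The degree was used only to count roots in $S(\theta)\subseteq S(\delta)$. Thus Theorem~\ref{thm:ball} holds with $\log N$ in place of $\log n$ whenever $N\geq2$ and $f_X$ has at most $N$ roots in $S(\delta)$.
\end{remark}

\section{The limit theorem for strong Rayleigh measures}

Following Ghosh, Liggett and Pemantle \cite{GLP}, we first project onto directions with positive integer coordinates. Polynomial interpolation then handles all other directions.

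\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $v\in\{1,2,\ldots\}^d$ and put $\delta:=\pi/\max_i v_i$. The generating polynomial of $\langle v,X_n\rangle$ is $f_{X_n}(z^{v_1},\ldots,z^{v_d})$. It is non-zero when $0<\arg z<\delta$, since every $z^{v_i}$ then has positive imaginary part. By conjugation, and positivity on $(0,\infty)$, it has no roots in $S(\delta)$. So for each $n$ there is an admissible angle in $[\delta/2,\delta]$.

The variance of $\langle v,X_n\rangle$ is at most $\|v\|_2^2\sigma_n^2$. For fixed $j\geq3$, Lemma~\ref{lem:bound} and Cauchy's estimate for $K^{(j)}(0)$ therefore show that its $j$th cumulant is $O_{j,v}(\sigma_n^2+1)$. Writing $X_n^\ast:=(X_n-\mu_n)/\sigma_n$, and $\kappa_j$ for the $j$th cumulant, we get
\begin{equation}\label{eq:cumulants}
\kappa_j\big(\langle v,X_n^\ast\rangle\big)\to0\qquad\text{as } n\to\infty.
\end{equation}
The left-hand side is a polynomial in $v$ of degree at most $j$. Lagrange interpolation on the grid $\{1,\ldots,j+1\}^d$ thus extends \eqref{eq:cumulants} to every $v\in\R^d$.

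The first cumulant of $\langle v,X_n^\ast\rangle$ is $0$ and the second tends to $v^TAv$. Hence all its moments converge to those of $N(0,v^TAv)$, and it converges to this law by the method of moments \cite[Theorem 30.2]{Billingsley}. As this holds for every $v\in\R^d$, the Cram\'er--Wold theorem \cite[Theorem 29.4]{Billingsley} gives $X_n^\ast\to N(0,A)$ in distribution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Billingsley}
P.~Billingsley.
\newblock {\em Probability and measure}.
\newblock Third edition. John Wiley \& Sons, New York, 1995.

\bibitem{DGTT}
T.-C. Dinh, S.~Ghosh, H.-S. Tran, and M.-H. Tran.
\newblock Gaussian fluctuations for spin systems and point processes: near-optimal rates via quantitative {M}arcinkiewicz's theorem.
\newblock arXiv:2107.08469.

\bibitem{EF}
A.~Eremenko and A.~Fryntov.
\newblock Stability in the {M}arcinkiewicz theorem.
\newblock arXiv:2106.14078.

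\bibitem{Feller}
W.~Feller.
\newblock {\em An introduction to probability theory and its applications. {V}ol. {II}}.
\newblock Second edition. John Wiley \& Sons, New York, 1971.

\bibitem{GLP}
S.~Ghosh, T.~M. Liggett, and R.~Pemantle.
\newblock Multivariate {CLT} follows from strong {R}ayleigh property.
\newblock In {\em Proceedings of the Fourteenth Workshop on Analytic Algorithmics and Combinatorics (ANALCO)}, pages 139--147. SIAM, Philadelphia, PA, 2017.

\bibitem{Harper}
L.~H. Harper.
\newblock Stirling behavior is asymptotically normal.
\newblock {\em Ann. Math. Statist.}, 38:410--414, 1967.

\bibitem{HST}
N.~Heerten, H.~Sambale, and C.~Th\"ale.
\newblock Probabilistic limit theorems induced by the zeros of polynomials.
\newblock arXiv:2207.08469.

\bibitem{LPRS}
J.~L. Lebowitz, B.~Pittel, D.~Ruelle, and E.~R. Speer.
\newblock Central limit theorems, {L}ee-{Y}ang zeros, and graph-counting polynomials.
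\newblock {\em J. Combin. Theory Ser. A}, 141:147--183, 2016.

\bibitem{MS1}
M.~Michelen and J.~Sahasrabudhe.
\newblock Central limit theorems from the roots of probability generating functions.
\newblock arXiv:1804.07696.

\bibitem{MS2}
M.~Michelen and J.~Sahasrabudhe.
\newblock Central limit theorems and the geometry of polynomials.
\newblock {\em J. Eur. Math. Soc.}, DOI 10.4171/JEMS/1530. Numbering and constants refer to arXiv:1908.09020.

\bibitem{MS3}
M.~Michelen and J.~Sahasrabudhe.
\newblock Anti-concentration of random variables from zero-free regions.
\newblock {\em Discrete Anal.}, Paper No.~13, 2022. arXiv:2102.07699.

\end{thebibliography}

\end{document}
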